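\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\f}{\frac}

\begin{document}
\begin{frontmatter}
\title{Gauge invariance of the $\beta$-function to all orders \\
       in nonrelativistic quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\beta$-function of a Fermi surface coupled to a U(1) gauge field has
been checked to be gauge-independent at one loop. I prove that the
Wilsonian $\beta$-function, and the flow of the Cooper and Landau
couplings, are independent of gauge at every loop order, in $d=2$ and
$d=3$, for all linear gauges with bounded coefficients. Up to logarithms,
gauge-dependent terms are suppressed by $(\Lambda/E_f)^{1-1/d}$, where
$\Lambda$ is the energy cutoff. The whole Fermi surface is kept and
renormalizability is not assumed. The gauge dependence that survives in the
Green function is an overall factor, which I calculate to all orders.
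\end{abstract}
\end{frontmatter}

\section{Introduction}
Gauge fields enter condensed matter physics when a constraint is enforced,
or when the electron is traded for a composite particle. The price is a
redundant description. Having calculated in some gauge, one must ask which
parts of the answer belong to the system and which to the gauge.

The question is particularly sharp when there is a Fermi surface. Halperin,
Lee and Read \cite{HLR} described the half-filled Landau level as a metal
coupled to a gauge field, and found that transverse fluctuations make the
self-energy singular. Nayak and Wilczek \cite{NW,NW2} derived from this
singularity a $\beta$-function with a non-Fermi liquid fixed point.
Chakravarty {\em et al} \cite{CNS} did the same near $d=3$, and Stern and
Halperin \cite{Stern} built a quasiparticle theory on it. All these works
use the single-particle Green function, whose gauge dependence was stressed
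by Kim {\em et al} \cite{KFWL}.

Checks have been made at one loop. Nayak and Wilczek \cite{NW2} verified
their anomalous dimensions in a class of gauges. Sylju{\aa}sen \cite{Syl}
added the term $(\nabla\cdot\vec a)^2/2\alpha$ to the screened theory, and
showed that the $\alpha$-dependent part of the mass renormalization
vanishes as a power of the frequency.

At higher orders one would like to use exact identities. The
Landau-Khalatnikov-Fradkin transformation \cite{LKF} gives the dependence
of the Green function on the width of the gauge-fixing term. The Nielsen
identities \cite{Nielsen}, applied to dense matter by Gerhold and Rebhan
\cite{GR}, show that its poles do not move, provided an auxiliary vertex is
not singular at the same place. They do not settle our problem, for two
reasons. The regularity of that vertex is an assumption. Moreover, the
model of \cite{Syl} omits the screened time-like field, as is customary,
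and so lacks the symmetry from which the identities follow. Nearly the same
action describes dipole-conserving metals \cite{LS,AB}, where $\alpha$ is a
physical parameter.

The other available tool is scaling in a pair of patches of the Fermi
surface \cite{patch}. Anakru and Bi \cite{AB} argued in this way that the
longitudinal mode decouples, and Sch\"afer and Schwenzer \cite{SS} gave a
scaling analysis of higher orders in $d=3$. But patch scaling does not
control every region of a multiloop integral. Ye, Lee and Zou \cite{YLZ}
found evidence that virtual Cooper pairs explore the entire surface and
bring logarithms of its size into the $\beta$-function, and recent work
includes the four-fermion couplings of the whole surface in the flow
\cite{KWL}. Feldman, Salmhofer and Trubowitz \cite{FST} proved bounds on
all graphs for the whole surface, but for short-range interactions.

It has therefore remained possible that gauge dependence enters the flow at
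some higher order. We will show that it does not. We first bound every
graph of the gauge theory by its scaling size times a power of a logarithm.
We then show that a single gauge-dependent line, anywhere in the graph,
costs a power of the cutoff. The use of phase-space volumes follows
\cite{FST}. The new ingredient is a way of sharing each singular gauge
propagator between its two ends, so that the vertices can be integrated one
at a time.

\section{Calculations in d=2}
We keep $d$ general in the formulas. The dimension matters mainly in four
phase-space integrals, which we estimate for $d=2$ in this section and for
$d=3$ in the next. We work at zero temperature with the Euclidean
Lagrangian density
\begin{equation}\label{lag}
 {\cal L}=\psi^\dagger(\partial_0-\mu)\psi
 -\f{1}{2m}\psi^\dagger(\partial_i-iga_i)^2\psi
 +\f12\int d^dy\;\nabla\times\vec a\;V(\vec x-\vec y)\;\nabla\times\vec a ,
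\end{equation}
where $q^2V(q)=v_Bq^{z-1}$ and $z\ge d$. The coupling is marginal for $z=d$
and relevant for $z>d$. In $d=2$ an interaction $V\propto r^{-\eta}$ has
$z=1+\eta$. A time-like field and a Chern-Simons term will be added at the
end of this section.

We absorb $g$ into $\vec a$ and use units with $p_f=m=1$, so that
$\xi_k=(k^2-1)/2$. The energy cutoff is $\Lambda\ll1$, and we write
\begin{equation}
 Q=\Lambda^{1/d},\qquad \delta=\Lambda/Q,\qquad L=\ln(1/\Lambda).
\end{equation}
The dimensionless coupling at this scale is $\lambda=g^2v_fQ^{d-z}/v_B$. It
is held fixed as $\Lambda\to0$. The bare transverse kernel is then
$K(q)=\lambda^{-1}Q^{d-z}q^{z-1}$.

Let $\vec a=\vec a_t+\nabla\phi$ with $\vec a_t$ transverse. The
gauge-fixing term is
\begin{equation}\label{gf}
 S_{\rm gf}=\f12\int\f{d\epsilon\,d^dq}{(2\pi)^{d+1}}\;\f1\alpha\,
 \bigl|\,\vec q\cdot\vec a-q\,\vec\nu\cdot\vec a_t\bigr|^2 ,
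\end{equation}
where $\alpha(\vec q,\epsilon)\ge0$ and $\vec\nu(\vec q,\epsilon)$ are
arbitrary bounded functions. Coulomb gauge is $\alpha=\vec\nu=0$, and will
be marked by a subscript $C$. The family of \cite{Syl} has $\vec\nu=0$ and
constant $\alpha$. Any condition on $\partial_iM_{ij}a_j$ with $M$ positive
definite is also of the form (\ref{gf}).

Following Dirac \cite{Dirac} we introduce $\chi=e^{-i\phi}\psi$. The
Jacobian is one, and the fermionic part of (\ref{lag}) becomes
\begin{equation}\label{chi}
 \chi^\dagger(\partial_0-iA_0-\mu)\chi
 -\tfrac12\chi^\dagger(\nabla-i\vec a_t)^2\chi,
 \qquad A_0=-\partial_0\phi .
\end{equation}
We allow in addition any four-fermion interaction of the field $\chi$ that
conserves charge and momentum and has a bounded kernel in momentum space.

In ordinary QED, $A_0$ would be absorbed into the time-like potential and
the gauge would drop out. Here it does not. For $\vec\nu=0$ it mediates an
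interaction $\alpha\epsilon^2/q^4$ between densities, which changes the
density response. Exact gauge independence is thus false in this model, and
we have to show that the dependence stays out of the flow.

As usual we sum the polarization bubbles of the free Fermi gas first. They
add $\f12\Pi_0|A_0|^2+\f12\Pi_t|\vec a_t|^2$ to the action, with
\begin{equation}
 \Pi_0=\int d\sigma\,\f{(\vec k\cdot\vec q)^2}{(\vec k\cdot\vec q)^2+\epsilon^2},
 \qquad
 \Pi_t=\Pi_t(q,0)+\int d\sigma\,\f{k_\perp^2}{d-1}\,
 \f{\epsilon^2}{(\vec k\cdot\vec q)^2+\epsilon^2}.
\end{equation}
Here $d\sigma=(2\pi)^{-d}d^dk\,
[\theta(-\xi_{k-q/2})-\theta(-\xi_{k+q/2})]/(\vec k\cdot\vec q)$ is a
positive measure. Its total mass is the static Lindhard function, which is
at most the density of states $N_0$. The term $\Pi_t(q,0)$ is Landau's
diamagnetism, and is nonnegative for $q$ below a fixed $q_0\le1/2$. For
$|k_\parallel|\le1/2$ the measure is supported where $k_\perp^2$ lies
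between $1-(|k_\parallel|\pm q/2)^2$. This interval has length
$2|k_\parallel|q$ and lies above $7/16$, so $k_\parallel$ has a density
bounded below. Integrating over this range of $k_\parallel$ gives, up to
constant factors,
\begin{equation}\label{Pi}
 N_0\ge\Pi_0\gtrsim\f{q^2}{(q+|\epsilon|)^2},\qquad
 \Pi_t\gtrsim\f{|\epsilon|}{q+|\epsilon|}.
\end{equation}
Completing the square in the Gaussian action we find
\begin{equation}\label{square}
 \phi=\f{t}{iq}\,\vec\nu\cdot\vec a_t+\zeta,\qquad
 t=\f{q^4}{q^4+\alpha\epsilon^2\Pi_0},\qquad
 \langle|\zeta|^2\rangle=\f{\alpha}{q^4+\alpha\epsilon^2\Pi_0}.
\end{equation}
The field $\zeta$ is independent of $\vec a_t$, whose kernel is
\begin{equation}\label{kernel}
 (K+\Pi_t)\,\delta_{ij}+t\,\Pi_0\,\f{\epsilon^2}{q^2}\,\nu_i^*\nu_j .
\end{equation}
We expand in loops about this Gaussian, omitting the one-loop polarization
insertions that it already contains.

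A renormalization group step \cite{Shankar} lowers the cutoff by an
arbitrary factor $b>1$. The propagator of $\chi$ is multiplied by a cutoff
function supported in
\begin{equation}
 \Lambda/b\le|\omega|\le\Lambda,\qquad k\le2,
\end{equation}
and all gauge propagators by one supported in
\begin{equation}\label{shell}
 |\epsilon|\le\Lambda,\qquad \Lambda/b\le q\le q_0,\qquad
 |\epsilon|+q^d\ge\Lambda/b .
\end{equation}
Any functions with values in $[0,1]$ will do, so the gauge field may be cut
off in frequency or in momentum. The fermion cutoff acts on the
gauge-invariant field $\chi$, and no part of the Fermi surface is removed.
From now on $x\lesssim y$ means $x\le Cy$ with $C$ independent of
$\Lambda$. The constant may depend on the graph, the couplings and the
bounds on $\alpha$ and $\vec\nu$, and it grows at most as a power of $b$.
The exponent $n$ below depends only on the graph.

Let $\Sigma$, $\Gamma$ and $\Pi$ be the one-particle irreducible
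self-energy of $\chi$, its vertex with $\vec a_t$, and the self-energy of
$\vec a_t$. External fermions have $|\omega|,|\xi|\le\Lambda$, and external
gauge legs have $|\epsilon|\le\Lambda$ and $Q/b\le q\le Q$. Let $\Gamma_4$
be the connected amputated amplitude for a particle-particle or
particle-hole pair with zero total momentum and frequency. The Cooper and
Landau couplings are its averages over the final state,
\begin{equation}
 u=\Lambda^{-2}\int d\omega'\,d^dk'\;Y(\omega',\vec k')\,\Gamma_4 ,
\end{equation}
where $Y$ is a bounded function, for example an angular harmonic, supported
in $|\omega'|,|\xi_{k'}|\le\Lambda$.

We can now state the result. {\em Let $d=2$ or $3$, and let $X$ be the
contribution of any graph to $\Sigma/\Lambda$, $\Gamma$, $\Pi/Q^{d-1}$ or
$u$. Then in every gauge (\ref{gf})}
\begin{equation}\label{main}
 |X|\lesssim L^n,\qquad |X-X_C|\lesssim\delta\,L^n .
\end{equation}
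{\em The Green function of the original field $\psi$ satisfies, at every
loop order,}
\begin{equation}\label{green}
 G_\psi=Z_\phi\,(G_\chi+R),\qquad |R|\lesssim\f{\delta L^n}{\Lambda},\qquad
 \ln Z_\phi=-\langle\phi^2\rangle_0+O(\delta L^n),
\end{equation}
{\em where $Z_\phi$ is independent of momentum and frequency and
$\langle\cdot\rangle_0$ is the Gaussian average.}

Let us see why this gives the gauge independence of the $\beta$-function.
Define $Z_\omega$ and $Z_\xi$ as difference quotients of
$-i\omega+\xi-\Sigma$ in $-i\omega$ and $\xi$, with steps between
$\Lambda/b$ and $\Lambda$. Let $Z_\Gamma$ and $Z_3$ be the factors by which
$\Gamma$ and $\Pi$ multiply the bare vertex and $K$ at some renormalization
point. The new couplings are
\begin{equation}\label{flow}
 \lambda'=b^{(z-d)/d}\,\lambda\,\f{Z_\Gamma^2}{Z_\omega Z_\xi Z_3},
 \qquad u'=\f{u}{Z_\omega Z_\xi}.
\end{equation}
We do not need to assume the Ward identity $Z_\Gamma=Z_\xi$. Each loop
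order of (\ref{flow}) is a polynomial in finitely many $X$, so
\begin{equation}\label{beta}
 |\lambda'-\lambda'_C|+|u'-u'_C|\lesssim\delta\,L^n\longrightarrow0
 \qquad(\Lambda\to0).
\end{equation}
The same is true in any other scheme built from the $X$. It is also true
for the derivatives with respect to $\ln b$ at a fixed renormalization
point, because differentiating a smooth cutoff function gives another
bounded function with the same support. The $\beta$-function is what
remains of these derivatives when positive powers of $\Lambda$ are dropped.
It is therefore the same in all gauges, including any powers of $L$ that it
may contain \cite{YLZ}.

By (\ref{green}) we may equally read off the velocity renormalization
$Z_m=Z_\xi/Z_\omega$ from $G_\psi^{-1}$, as is done in \cite{Syl}. At
points where the fermion cutoff function is one, $Z_\phi$ cancels in the
ratio and $R$ contributes $O(\delta L^n)$.

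We begin the proof by bounding the propagators. Define
\begin{gather}
 w=\f1{(q+Q)^d},\qquad c=\f1{\Lambda(q+Q)^{d-1}},\qquad
 h=\Lambda\,\f{q+\Lambda}{q+Q},\qquad s=\f{\Lambda}{q+\Lambda},\nonumber\\
 f(k)=\f{\Lambda}{\Lambda+|\xi_k|}\,\theta(3-k).
\end{gather}
These functions satisfy
\begin{equation}\label{elem}
 ch=(q+\Lambda)w,\quad sch=\Lambda w,\quad h\le\Lambda,\quad
 c\le Q/\Lambda^2,\quad w\le\delta c,\quad w\le1/\Lambda .
\end{equation}
A fermion propagator is $\lesssim f/\Lambda$, since $|\omega|\ge\Lambda/b$.
In the region (\ref{shell}) we have $|\epsilon|\lesssim q$, so (\ref{Pi})
gives $\Pi_0\gtrsim1$ and $\Pi_t\gtrsim|\epsilon|/q$. There are two cases.

If $q^d\ge\Lambda/2b$, then $w$ is of order $q^{-d}$,
$K\gtrsim q^{d-1}$, and
$\langle|\zeta|^2\rangle\le\alpha/q^4\lesssim q^{-2d}\lesssim w/\Lambda$.
Otherwise $|\epsilon|\ge\Lambda/2b$ and $w$ is of order $1/\Lambda$. Then
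$\Pi_t\gtrsim\Lambda/q$ and
$\langle|\zeta|^2\rangle\le1/(\epsilon^2\Pi_0)\lesssim w/\Lambda$. In both
cases
\begin{equation}\label{two}
 \f1{K+\Pi_t}\lesssim qw,\qquad
 \langle|\zeta|^2\rangle\lesssim\f w\Lambda .
\end{equation}
The last term of (\ref{kernel}) is nonnegative and
$\lesssim\Lambda^2/q^2$. It therefore changes the transverse propagator by
at most a constant times $(qw)^2\Lambda^2/q^2\le\Lambda w$. Write
$A=(A_0,\vec a_t)$ and $D=\langle AA\rangle_0$. From (\ref{square}),
(\ref{two}) and $|A_0|\le\Lambda|\phi|$ we obtain
\begin{equation}\label{props}
 |D|\lesssim ch,\qquad |D-D_C|\lesssim s\,ch,\qquad
 |\langle\phi A\rangle_0|\lesssim w,\qquad
 \langle|\phi|^2\rangle_0\lesssim w/\Lambda .
\end{equation}
The gauge-dependent part has the extra factor $s$. This factor is not small
when $q\sim\Lambda$, so (\ref{main}) does not follow from a pointwise
comparison of the integrands.

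The phase-space estimates we need are
\begin{align}
 I_1&=\int d^dk\,f(k)\,c(\vec k-\vec p)\lesssim L^2,&
 I_1'&\lesssim\delta L^2,\label{I1}\\
 I_2&=\f{h(q)}{\Lambda}\int d^dk\,f(k)f(\vec k+\vec q)
 \lesssim L^2\,\f{\Lambda^2}{Q},&
 I_2'&\lesssim\delta L^2\,\f{\Lambda^2}{Q}.\label{I2}
\end{align}
A prime means that the integrand has the extra factor
$s(\vec k-\vec p\,')$. The bounds are uniform in $\vec p$, $\vec p\,'$ and
$\vec q$.

To prove them, note that a ball of radius $r$ contains an area
$\lesssim r^{d-1}$ of any sphere. Hence for a nonnegative decreasing
function $H$ and $\rho\le3$,
\begin{equation}\label{sphere}
 \int_{k=\rho}dS\,H(|\vec k-\vec p|)\lesssim\int_0^3dr\,r^{d-2}H(r),
 \qquad\mbox{while}\quad \int_0^3d\rho\,f(\rho)\lesssim\Lambda L .
\end{equation}
Taking $H=c$ gives $I_1$. Now let $d=2$, so that $\delta=Q$. Taking $H=s$
gives $\int d^2k\,f\,s\lesssim\Lambda^2L^2$. Together with
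$c\le Q/\Lambda^2$, $h\le\Lambda$ and $f\le1$, this gives $I_1'$ and
$I_2'$.

For $I_2$ we use $1/xy=(1/x+1/y)/(x+y)$ on the two denominators, and then
the symmetry $\vec k\to-\vec k-\vec q$:
\begin{equation}
 \int d^2k\,f(k)f(\vec k+\vec q)\le
 2\int d^2k\,f(k)\,\f{\Lambda}{\Lambda+q\,|k\cos\theta+q/2|}.
\end{equation}
For $q\le\Lambda$ this is $\lesssim\Lambda L$. Let $q>\Lambda$. In the disc
$k<1/2$ we have $f\lesssim\Lambda$, and the integral along $\vec q$ gives
$\Lambda L/q$. For $k\ge1/2$ the radial integral gives $\Lambda L$, and the
angular integral depends on $q$. If $q\le1/2$, the zeros of
$k\cos\theta+q/2$ have $|\cos\theta|\le1/2$, and it is
$\lesssim\Lambda L/q$. If $q>1/2$, the set where $|k\cos\theta+q/2|<y$ has
measure $\lesssim\sqrt y$, and it is $\lesssim\sqrt\Lambda=\Lambda/Q$.
Altogether
\begin{equation}\label{bubble}
 \int d^dk\,f(k)f(\vec k+\vec q)\lesssim
 \Lambda^2L^2\Bigl(\f1{q+\Lambda}+\f1Q\Bigr).
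\end{equation}
Multiplying by $h/\Lambda$ gives $I_2$.

Let us now consider an arbitrary graph. Attach the incoming external legs
to a new vertex $S$ and the outgoing ones to a new vertex $T$. For $u$
these are the initial and the final pair. The gauge leg of $\Gamma$ is left
out, and merely injects a fixed momentum. Close the graph with an auxiliary
line $ST$, which carries no momentum.

The closed graph has no bridge, that is, no line whose removal disconnects
it. Indeed, $S$ and $T$ would lie on the same side of a bridge. It could
not be a fermion line, since fermion lines do not end at interior vertices.
If it were a gauge line it would carry either zero momentum, which
(\ref{shell}) excludes, or the external momentum of $\Gamma$, which
irreducibility excludes.

Next we split each vertex with four legs into two vertices joined by a new
line. At a two-photon vertex we pair each gauge leg with a fermion leg, and
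count the new line as a fermion line. Its value is of order one and its
momentum is at most $3$, so it is $\lesssim f/\Lambda$. At a four-fermion
vertex any pairing is allowed, and we count the new line as a boson line.
Its value is $\lesssim1\lesssim ch$. The direction of the fermion arrows
will play no role, as $f$ is even.

Of the three pairings of four legs, at most one makes the new line a
bridge. If two did, one of the legs would have been a bridge already (this
is a form of Fleischner's splitting lemma \cite{Fl}). Old lines stay on
their loops. We can therefore split all the vertices without creating a
bridge.

The resulting graph has no cut vertex, that is, no vertex whose removal
disconnects it. An interior vertex has at most three lines, and could be a
cut vertex only if one of them were a bridge. Neither $S$ nor $T$ is one,
since the interior is connected and attached to both. We may then use a
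theorem of Lempel, Even and Cederbaum \cite{LEC}: {\em in a graph without
cut vertices, given a line $ST$, the vertices can be numbered so that $S$
is first, $T$ is last, and every other vertex has both an earlier and a
later neighbour.}

Direct each line towards its later end. Assign the bound $f/\Lambda$ of a
fermion line to the vertex where it starts. Divide the bound $ch$ of a
boson line, giving $c$ to the vertex where it starts and $h$ to the vertex
where it ends. At each vertex with two outgoing lines, take the frequency
and momentum of an outgoing fermion line as integration variables.
Conservation at the vertices, taken in order, fixes everything else, and
conservation at $T$ is automatic. Each frequency integral gives a factor
$\lesssim\Lambda$.

We integrate from the last vertex to the first, and bound each integral
uniformly in the incoming momenta. With $F$ for a fermion line and $B$ for
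a boson line, there are five kinds of vertices:
\begin{equation}\label{table}
\begin{array}{lll}
 F\to FB: &\quad I_1 &\lesssim L^2,\\
 FB\to F: &\quad h/\Lambda &\le1,\\
 B\to FF: &\quad I_2 &\lesssim L^2\Lambda^2/Q,\\
 FF\to B: &\quad c &\le Q/\Lambda^2,\\
 F\to F:  &\quad 1/\Lambda. &
\end{array}
\end{equation}
The last kind occurs only at the external gauge leg of $\Gamma$. As many
fermion lines enter $T$ as leave $S$. The vertices $B\to FF$ and $FF\to B$
are therefore equal in number, and their powers of $\Lambda$ cancel.

In this count each outgoing external fermion leg has been given a factor
$f/\Lambda$, which is of order $1/\Lambda$. The two legs of $\Pi$ have been
given the factor $ch$, which is of order $Q^{1-d}$. So we have bounded
$\Sigma/\Lambda$, $u$ and $\Pi/Q^{d-1}$ by $L^n$, and $\Gamma/\Lambda$ by
$L^n/\Lambda$. This is the first half of (\ref{main}).

We turn to the gauge dependence. The difference $X-X_C$ is a finite sum of
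graphs in which one gauge line is $D-D_C$ and the others are $D$ or $D_C$.
By (\ref{props}) the special line has the extra factor $s(\vec q_*)$, where
$\vec q_*$ is its momentum.

This momentum depends on at least one integration variable. For $\Sigma$,
$\Gamma$ and $\Pi$ the line lies on a loop, by irreducibility. For $u$ the
final pair is integrated over, so loops may pass through $T$. A gauge line
on no such loop would cut off either no external legs or the whole initial
pair, and would carry zero momentum.

Let $\vec k$ be the variable of the last vertex on which $\vec q_*$
depends. Then $\vec q_*=j(\vec k-\vec p\,')$, where $j$ is a nonzero
integer and $\vec p\,'$ depends only on earlier variables and external
momenta. Hence $s(\vec q_*)\le s(\vec k-\vec p\,')$. This factor is a
constant in all later integrations. At the chosen vertex it turns $I_1$
into $I_1'$, or $I_2$ into $I_2'$, and in both cases we gain $\delta$. The
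other vertices are bounded as before. This proves the second half of
(\ref{main}).

A chemical potential counterterm does not affect the argument. It is a
value of $\Sigma$, so it adds a vertex $F\to F$ with a factor
$\lesssim\Lambda L^n$, whose gauge-dependent part is by induction smaller
by $\delta$.

Let us now prove (\ref{green}). We have
\begin{equation}
 G_\psi(x)=\langle e^{i\phi(x)}\chi(x)\,\chi^\dagger(0)e^{-i\phi(0)}\rangle .
\end{equation}
Take $S$ and $T$ to be the two end points, each of which now has any number
of $\phi$-legs. The pieces of a graph that are attached to only one end
point factor out, and sum to
$Z_\phi=\langle e^{i\phi}\rangle\langle e^{-i\phi}\rangle$. What remains is
$G_\chi+R$, where every graph of $R$ has at least one $\phi$-leg at an end
point. All its pieces are attached to both $S$ and $T$, so after closing
and splitting it has no cut vertex and can be numbered as before.

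A boson line from the interior to $T$ is $\lesssim w\le\delta c$. It gains
$\delta$ at the vertex where it starts, and needs no factor at $T$. A boson
line from $S$ to the interior is $\lesssim w=(cs/\Lambda)\,h$, and one from
$S$ to $T$ is $\lesssim w/\Lambda\le cs/\Lambda$. So we assign $cs/\Lambda$
to $S$ for each boson line that starts there. If there are $l\ge1$ of them,
the frequency integrals leave
\begin{equation}\label{source}
 \f1\Lambda\int\prod_{i=1}^{l}d^dq_i\,c(q_i)s(q_i)\;
 f\Bigl(\vec k-\sum_i\vec q_i\Bigr)\lesssim\f{\delta L^{l+1}}{\Lambda}.
\end{equation}
Here we used $I_1'$ for $\vec q_1$, and
$\int_{q<1}d^dq\,cs\lesssim\int_0^1dq/(q+\Lambda)\lesssim L$ for the
others. If $l=0$, then $S$ gives $1/\Lambda$ and at least one boson line
ends at $T$. In both cases $|R|\lesssim\delta L^n/\Lambda$.

The same rules apply to $\ln Z_\phi$. Apart from
$-\langle\phi^2\rangle_0$, it consists of graphs with a connected interior
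and $\phi$-legs at a single point. There must be at least two legs, since a
single one has zero momentum. Attach one leg to $T$ and the rest to $S$.
The former gains $\delta$, and each of the latter costs at most $L$. This
completes the proof of (\ref{green}).

We can now calculate the gauge dependence of the quasiparticle weight to
all orders. Take $\alpha$ constant and the sharp frequency shell
$\Lambda/b\le|\epsilon|\le\Lambda$. The first term of $\phi$ in
(\ref{square}) contributes $\lesssim\Lambda\int d^dq\,w/q\lesssim\delta$ to
$\langle\phi^2\rangle_0$. In the second we put $\epsilon=\Lambda x$ and
$q=Qy$. Since $\Pi_0\to N_0$ and $\Pi_0\gtrsim1$, dominated convergence
gives
\begin{equation}
 \lim_{\Lambda\to0}\langle\phi^2\rangle_0
 =\int_{1/b<|x|<1}\f{dx}{2\pi}\int\f{d^2y}{(2\pi)^2}\,
 \f{\alpha}{y^4+\alpha N_0x^2}
 =\f1{8\pi}\sqrt{\f{\alpha}{N_0}}\;\ln b .
\end{equation}
In the original units, where $N_0=m/2\pi$, this reads
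\begin{equation}\label{gamma}
 Z_\phi\to b^{-\gamma},\qquad \gamma=\sqrt{\f{\alpha g^2}{32\pi m}} .
\end{equation}
The anomalous dimension of $\psi$ thus does depend on the gauge in $d=2$,
and no higher loop corrects (\ref{gamma}) in the limit. The one-loop term
responsible is present in the longitudinal self-energy of \cite{Syl}, but
is not evaluated there. It comes from a mode with $\epsilon\sim q^2$, like
the one found in one dimension in \cite{AB}.

The term that is evaluated in \cite{Syl}, of order $\omega^{3/2}$, is in
our variables the exchange of one $A_0$. Its relative size is
$\Lambda^{1/2}=\delta$. The power of $\Lambda$ in (\ref{main}) therefore
cannot be improved in $d=2$.

Finally we restore the time-like field $a_0$, with a Chern-Simons term, an
electric Maxwell term, or both. Equation (\ref{chi}) then holds with the
independent variable $A_0=a_0-\partial_0\phi$. In (\ref{gf}) we replace
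$\vec\nu\cdot\vec a_t$ by $\nu\cdot A=\nu_0A_0+\vec\nu\cdot\vec a_t$ with
$\nu_0$ bounded. This includes Lorenz gauge, for which
$|\nu_0|=|\epsilon|q/(\epsilon^2+q^2)$.

Now $\phi$ occurs only in $S_{\rm gf}$, and $\phi=\nu\cdot A/iq+\zeta$,
where $\zeta$ is a decoupled free field of variance $\alpha/q^4$. Hence
$X=X_C$ exactly. The field $\zeta$ multiplies $G_\psi(x)$ by
$\exp\langle\zeta(x)\zeta(0)-\zeta(0)^2\rangle_0$, and we divide this
factor out. So far this is the standard result \cite{LKF}. It leaves open
whether $\nu$ changes the behaviour of $G_\psi$ at the Fermi surface.

The kernel of $A$ is $\kappa+iM$. Here $\kappa$ is diagonal, with entries
$\kappa_0\ge\Pi_0$ and $\kappa_t=K+\Pi_t$ or larger, and $M$ is the
Hermitian matrix of the Chern-Simons term. The inverse of
$1+i\kappa^{-1/2}M\kappa^{-1/2}$ has norm at most one. Since
$1/\kappa_0\lesssim1\lesssim qw$ in the region (\ref{shell}), it follows
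that $|D|\lesssim qw$. Then $|\langle\phi A\rangle_0|\lesssim w$ and
$\langle|\phi|^2\rangle_0\lesssim w/q\lesssim w/\Lambda$. These are the
only properties of the propagators used in the proofs of the first half of
(\ref{main}) and of (\ref{green}). Both therefore hold in the full theory,
with $\ln Z_\phi=O(\delta L^n)$. The velocity read off from $G_\psi$ is
again gauge-independent at every order, and no regularity of an auxiliary
vertex has been assumed.

\section{Calculations in d=3}
The marginal case in three dimensions is the Maxwell term, $z=3$, which is
the starting point of the expansion in \cite{CNS}. Now $Q=\Lambda^{1/3}$
and $\delta=Q^2$. The propagator bounds (\ref{props}), the estimate of
$I_1$ and the treatment of the graphs were given for general $d$. It
remains to estimate $I_2$, $I_1'$ and $I_2'$.

On a sphere $k=\rho\le3$, the energy $\xi_{k+q}$ is linear in $\cos\theta$
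with slope $\rho q$, and $dS=2\pi\rho^2\,d\cos\theta$. Therefore
\begin{equation}\label{ang}
 \int dS\,f(\vec k+\vec q)\lesssim\f{\Lambda L}{q+\Lambda},\qquad
 \int dS\,f(\vec k+\vec q)^2\lesssim\f{\Lambda}{q+\Lambda}.
\end{equation}
The first inequality and the radial integral in (\ref{sphere}) give
(\ref{bubble}), and hence $I_2$. From (\ref{sphere}) we also have
\begin{equation}
 \int dS\,s(\vec k-\vec p\,')^2\lesssim\Lambda^2L,\qquad
 \int dS\,c(\vec k-\vec p)^2\lesssim\f1{\Lambda^2Q^2}.
\end{equation}
We apply the Cauchy-Schwarz inequality on each sphere, and then integrate
over the radius:
\begin{align}
 I_1'&\lesssim\Lambda L\cdot\f1{\Lambda Q}\cdot\Lambda L^{1/2}
 =\delta L^{3/2},\\
 I_2'&\lesssim\f{q+\Lambda}{q+Q}\cdot\Lambda L\cdot
 \Bigl(\f{\Lambda}{q+\Lambda}\Bigr)^{1/2}\Lambda L^{1/2}
 \le\Lambda^2\delta^{1/2}L^{3/2}=\delta L^{3/2}\,\f{\Lambda^2}{Q}.
\end{align}
This proves (\ref{I1}) and (\ref{I2}). The results (\ref{main}),
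(\ref{green}) and (\ref{beta}) follow, with $\delta=\Lambda^{2/3}$, and so
does their extension to the theory with a time-like field.

The weight behaves differently from $d=2$. The two cases leading to
(\ref{two}) also give $\langle|\zeta|^2\rangle\lesssim1/(q^4+\Lambda^2)$,
so that
\begin{equation}
 \langle\phi^2\rangle_0\lesssim\delta+\Lambda\int\f{d^3q}{q^4+\Lambda^2}
 \lesssim\Lambda^{1/2}.
\end{equation}
Thus $Z_\phi\to1$. In three dimensions the anomalous dimension of $\psi$ is
gauge-independent at every order as well.

\section{Conclusion}
The gauge independence of the $\beta$-function for a Fermi surface coupled
to a U(1) gauge field had been checked at one loop \cite{NW2,Syl}. We have
proved it at every loop order in $d=2$ and $d=3$, for the gauge coupling
and for the Cooper and Landau couplings. The gauge may be any linear one
with bounded coefficients. The proof covers the model without a time-like
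field, where exact identities are not available, and the full theory with a
Chern-Simons term. The only gauge dependence left in the Green function is
the Landau-Khalatnikov-Fradkin factor in the full theory, and the weight
(\ref{gamma}) in the two-dimensional model without $a_0$.

The statement is perturbative, and says nothing about the convergence of
the loop expansion. It concerns the Wilsonian flow, in which
$\Lambda/E_f\to0$ at fixed $b$. As the constants are polynomial in $b$, at
a given order $b$ may also grow as a small power of $E_f/\Lambda$. We have
not treated $b\to\infty$ at fixed $\Lambda$. In the model without $a_0$,
modes above $\Lambda$ may shift the initial values of the couplings by
gauge-dependent amounts, but the flow of the couplings is unchanged. Axial
and temporal gauges have unbounded $\nu$ and are not covered.

Within these limits, higher-order corrections to the $\beta$-functions of
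\cite{NW,CNS}, including those that come from the whole Fermi surface, may
be calculated in Coulomb gauge without loss of generality.

\end{document}
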